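\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\fg{\mathfrak g}
\def\Ker{\operatorname{Ker}}
\newcommand\phalf{\frac{p_1}{2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Canonical 3-Forms without the Adiabatic Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Redden showed that the harmonic representative of a string class tends, in the adiabatic limit, to the Chern--Simons form minus a canonical 3-form from the base, and that this 3-form refines the Cheeger--Simons character. We give a short direct proof, which includes the existence and smoothness of the limit. It uses Whitehead's lemmas and classical Hodge theory, and needs no spectral sequence and no analysis of small eigenvalues. The structure group need not be simple.
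\end{abstract}

\maketitle

\section{Introduction}

A string class is a degree 3 cohomology class on the total space of a spin bundle. Redden \cite{Red11} found that Hodge theory turns this topological datum into a differential form on the base, provided that the base is made infinitely large compared with the fibers. The purpose of this paper is to give an elementary proof of his theorem.

Manifolds are taken to be closed, connected and oriented. We write $P\overset{\pi}\to M$ for a principal bundle whose structure group $G$ is compact, connected and semisimple, $\Theta$ for a connection on $P$, and $g$ for a metric on $M$. Together with a bi-invariant metric $g_G$ on $G$, these give the metrics
\[ g_t = t^{-1}\pi^*g\oplus g_G,\qquad t>0,\]
on $P$. The adiabatic limit is $t\to0$; our $t$ is the $\delta^2$ of \cite{Red11}.

Suppose that $G$ is simple and simply-connected, that $\lambda\in H^4(BG;\Z)$, and that $\cS\in H^3(P;\Z)$ restricts on the fibers to the class $\Omega\lambda$ transgressing to $\lambda$. Redden's theorem \cite[Theorem 3.7, Proposition 3.12, Theorem 3.20]{Red11} says that the $g_t$-harmonic representative of $\cS$ tends to
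\[ CS_\lambda(\Theta)-\pi^*H_{\cS,g,\Theta},\]
where $H_{\cS,g,\Theta}$ is a coclosed 3-form on $M$ whose integrals over cycles reduce mod $\Z$ to the differential character $\check\lambda(\Theta)$.

The only earlier proof known to us has three layers. The argument in \cite{Red11} quotes the computation of the adiabatic-harmonic 3-forms from \cite{Red12}. That computation takes place in the Hodge-theoretic spectral sequence of Mazzeo--Melrose, Dai and Forman \cite{MM90,Dai91,For95}. The passage from this spectral sequence to actual harmonic forms rests in turn on its identification with the Leray--Serre spectral sequence and on the asymptotics of the small eigenvalues of the Laplacian. We use none of these results. The saving comes from following a single cohomology class, so that every correction term and every error term is an exact invariant form.

In Section \ref{sec:invariant}, we solve the harmonic equation to all orders in $t$. The horizontal part of a $g_t$-harmonic 3-form is coclosed on $M$ for every $t$, so we impose this condition from the start. What remains of the equation lies in vertical degrees 1 and 2, where the Lie algebra $\fg$ has no cohomology. One formula then gives all the corrections (Lemma \ref{lem:solve}).

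In Section \ref{sec:limit}, we show that this formal solution is the Taylor series of the true one. Comparing $g_t$ with $g_1$ bounds an exact invariant form by its codifferential, at the cost of a fixed power of $t$ (Lemma \ref{lem:estimate}). The power is irrelevant, because the equation has been solved to all orders.

In Section \ref{sec:string}, we subtract the Chern--Simons form from the limit and see that the components of positive vertical degree vanish one after another. This gives Redden's theorem, as Theorem \ref{thm:canonical}, Proposition \ref{prop:properties} and Theorem \ref{thm:string}. It also gives the extension to semisimple groups that is asserted in a footnote of \cite{Red11}.

Several ideas are borrowed. The complex of invariant forms is classical, and its use for this problem, along with the vanishing of $H^1(\fg)$ and $H^2(\fg)$, comes from \cite{Red12}. Approximating harmonic forms by formal power series is the method of \cite{MM90,For95}, and formula \eqref{eq:codiff} is recorded in \cite{ALK00}. The first step of Lemma \ref{lem:estimate} is Dodziuk's comparison of metrics on exact forms \cite{Dod82}. Representatives of string classes of the shape $CS_\lambda(\Theta)-\pi^*H$ also arise from gerbes \cite{Wal13} and from Courant algebroids \cite{BH15}, though those constructions do not involve a harmonic limit. Finally, the theory of \cite{MM90,For95} covers all fibers and all degrees, whereas we treat only the case that Redden's theorem concerns.

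\section{Invariant forms and formal solutions}\label{sec:invariant}

\subsection{Background: the bigraded complex}
The connection gives each form on $P$ a (horizontal, vertical) bidegree. We write $\omega^{i,j}$ for the components of $\omega$, and
\[ d=d_\fg+d_\nabla+d_\Omega \]
for the parts of $d$ of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$. Adjoints of these three operators are taken in the $L^2$ product $(\cdot,\cdot)$ of $g_1$. Up to an overall constant, the $L^2$ product of $g_t$ is
\[ (\alpha,\beta)_t=\sum_{i,j}t^i(\alpha^{i,j},\beta^{i,j}).\]
Hence the codifferential of $g_t$ is
\begin{equation}\label{eq:codiff}
d_t^*=d_\fg^*+t\,d_\nabla^*+t^2d_\Omega^*,
\end{equation}
and $(d_t^*)^2=0$ holds as an identity of polynomials in $t$. The undecorated $d^*$ will mean the codifferential of $(M,g)$.

All of these operators commute with $G$. Moreover, $g_t$-harmonic forms are $G$-invariant, since $G$ acts by isometries and acts trivially on cohomology. With $\fg_P$ the adjoint bundle, the invariant forms of bidegree $(i,j)$ make up the space
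\[ A^{i,j}=\Omega^i(M;\Lambda^j\fg_P^*).\]
In particular $\pi^*$ identifies $\Omega^i(M)$ with $A^{i,0}$. Evaluating Cartan's formula for $d$ on horizontal lifts and invariant vertical vector fields gives the usual description of $d$ on $A^{i,j}$. The operator $d_\nabla$ is the covariant exterior derivative, $d_\Omega$ is contraction with the curvature $\Omega$ up to sign, and $d_\fg=(-1)^i\,1\otimes\partial$. Here $\partial$ is the Chevalley--Eilenberg differential of $\Lambda^\bullet\fg_P^*$, that is, the exterior derivative on invariant forms of each fiber.

\begin{lemma}\label{lem:basic}
On invariant forms, the following hold.
\begin{enumerate}
\item The operators $d_\fg^*$ and $d_\Omega^*$ are bundle maps.
\item $d_\fg^*d_\nabla=-d_\nabla d_\fg^*$.
\item $d_\fg^*$ vanishes on $A^{i,0}$ and $A^{i,1}$.
\item $\Box=d_\fg d_\fg^*+d_\fg^*d_\fg$ commutes with $d_\fg^*$, and is invertible on $A^{i,1}$ and $A^{i,2}$.
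\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $d_\fg$ and $d_\Omega$ are bundle maps. The bracket and the metric of $\fg_P$ are parallel, so $\partial^*$ is parallel and commutes with $d_\nabla$; the sign $(-1)^i$ then gives (2). Part (3) holds because $\partial=0$ on $\Lambda^0\fg_P^*$. In (4), the commutation follows from $(d_\fg^*)^2=0$. The kernel of $\partial\partial^*+\partial^*\partial$ on $\Lambda^j\fg^*$ is isomorphic to $H^j(\fg)$, and $H^1(\fg)=H^2(\fg)=0$ for semisimple $\fg$ by Whitehead's lemmas \cite{CE48}.
\end{proof}

\subsection{Solving to all orders}
For an invariant 3-form $\omega$, Lemma \ref{lem:basic}(3) shows that the $(2,0)$-component of $d_t^*\omega$ is $t\,d^*\omega^{3,0}$. This suggests the following definition.

\begin{defn}
Let $\cZ$ be the space of closed invariant 3-forms $\omega$ on $P$ with $d^*\omega^{3,0}=0$, and let
\[ \cK=\{\omega\in\cZ \mid d_\fg^*\omega=0\}.\]
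\end{defn}

Thus, for all $t\geq0$,
\begin{equation}\label{eq:range}
d_t^*\cZ\subset A^{0,2}\oplus A^{1,1}.
\end{equation}
Any closed invariant 3-form $\omega$ can be moved into $\cZ$ by subtracting the pullback of the exact part of $\omega^{3,0}$ in the Hodge decomposition on $M$. We call this \emph{normalizing} $\omega$. It changes neither the class $[\omega]$ nor the form $d_\fg^*\omega$.

\begin{lemma}\label{lem:solve}
If $r\in A^{0,2}\oplus A^{1,1}$ and $d_\fg^*r=0$, then $r=d_\fg^*\eta$ for some exact $\eta\in\cZ$.
\end{lemma}
\begin{proof}
Put $\beta=\Box^{-1}r$. Then $d_\fg^*\beta$ lies in $A^{0,1}$ and is killed by $\Box$, so it is zero. The form $d_\Omega\beta$ has vertical degree at most 1, so $d_\fg^*d_\Omega\beta=0$. Therefore
\[ d_\fg^*d\beta=d_\fg^*d_\fg\beta-d_\nabla d_\fg^*\beta+d_\fg^*d_\Omega\beta=\Box\beta=r.\]
Take $\eta$ to be the normalization of $d\beta$.
\end{proof}

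\begin{prop}\label{prop:formal}\
\begin{enumerate}
\item Every class in $H^3(P;\R)$ has a representative in $\cK$.
\item For every $\omega_0\in\cK$ there are exact forms $\omega_1,\omega_2,\ldots\in\cZ$ such that, with $p_N=\sum_{k<N}t^k\omega_k$, the polynomial $d_t^*p_N$ is divisible by $t^N$ for all $N\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), average any representative over $G$ and normalize it to get $\omega\in\cZ$. By \eqref{eq:range} at $t=0$, Lemma \ref{lem:solve} applies to $r=d_\fg^*\omega$. Then $\omega-\eta\in\cK$.

For (2), the case $N=1$ is the condition $d_\fg^*\omega_0=0$. Suppose that
\[ d_t^*p_N=t^Nr+O(t^{N+1}).\]
Then $r\in A^{0,2}\oplus A^{1,1}$ by \eqref{eq:range}, and the coefficient of $t^N$ in $(d_t^*)^2p_N=0$ gives $d_\fg^*r=0$. Take $\omega_N=-\eta$, with $\eta$ from Lemma \ref{lem:solve}.
\end{proof}

\section{Hodge isomorphism in the adiabatic limit}\label{sec:limit}

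We now compare the polynomials $p_N$ with the true harmonic representative. Let $\|\cdot\|_s$, for $s=0,1,2,\ldots$, be the Sobolev norms of the fixed metric $g_1$. Constants $C$ are independent of $t\in(0,1]$. We use three standard facts from Hodge theory on a closed manifold.
\begin{itemize}
\item An exact form $u$ has a primitive $\beta$ with $\|\beta\|_0\leq C\|u\|_0$.
\item A closed form $u$ satisfies the elliptic estimate $\|u\|_{s+1}\leq C(\|d_1^*u\|_s+\|u\|_s)$.
\item Along a smooth family of Riemannian metrics, the harmonic representative of a fixed class varies smoothly. This is the Kodaira--Spencer theorem on harmonic projections of constant rank \cite[\S7.1]{Kod86}. It concerns only $t>0$.
\end{itemize}

\begin{lemma}\label{lem:estimate}
For each $s$ there is a constant $C$ such that, for every exact invariant 3-form $u$ and every $t\in(0,1]$,
\[ \|u\|_s\leq C\,t^{-s-3}\,\|d_t^*u\|_s.\]
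\end{lemma}
\begin{proof}
Write $u=d\beta$ with $\|\beta\|_0\leq C\|u\|_0$. The case $s=0$ follows from
\[ t^3\|u\|_0^2\leq(u,u)_t=(d_t^*u,\beta)_t\leq C\|d_t^*u\|_0\|u\|_0.\]
By Lemma \ref{lem:basic}(1), the operator $t\,d_1^*-d_t^*=(t-1)d_\fg^*+(t-t^2)d_\Omega^*$ has order zero on invariant forms, and is bounded in $\|\cdot\|_s$ uniformly in $t$. The elliptic estimate therefore gives
\[ t\,\|u\|_{s+1}\leq C\big(\|d_t^*u\|_s+\|u\|_s\big),\]
and the lemma follows by induction on $s$.
\end{proof}

\begin{thm}\label{thm:limit}
Every class in $H^3(P;\R)$ has exactly one representative $\omega_0\in\cK$. Its $g_t$-harmonic representatives $\omega(t)$ extend to a smooth map $[0,1]\to\Omega^3(P)$ with $\omega(0)=\omega_0$.
\end{thm}
\begin{proof}
Take any representative $\omega_0\in\cK$ and the polynomials $p_N$ from Proposition \ref{prop:formal}. For fixed $N$, the form $u=\omega(t)-p_N(t)$ is exact and invariant, and
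\begin{equation}\label{eq:error}
d_t^*u=t^Nq(t)
\end{equation}
for a polynomial $q$. By Lemma \ref{lem:estimate}, $\|u\|_s=O(t^{N-s-3})$. Taking $N=s+4$ gives $\|\omega(t)-\omega_0\|_s=O(t)$ for every $s$. Hence $\omega(t)\to\omega_0$ in $C^\infty$, and in particular $\omega_0$ is unique.

For smoothness at $t=0$, we show by induction on $m$ that the $t$-derivatives of $u$ satisfy
\[ \|u^{(m)}\|_s=O\big(t^{N-(m+1)(m+s+3)}\big)\quad\text{for all } s.\]
The case $m=0$ was just done. Differentiating \eqref{eq:error} $m$ times gives
\[ d_t^*u^{(m)}=(t^Nq)^{(m)}-m\,(d_\nabla^*+2t\,d_\Omega^*)\,u^{(m-1)}-m(m-1)\,d_\Omega^*u^{(m-2)}.\]
By induction the right side is $O(t^{N-m(m+s+3)})$ in $\|\cdot\|_s$. The exact invariant forms are a closed subspace of $\Omega^3(P)$, so Lemma \ref{lem:estimate} applies to $u^{(m)}$ and completes the step.

Given $m$ and $s$, choose $N>(m+1)(m+s+3)$. Then $\omega^{(m)}=p_N^{(m)}+u^{(m)}$ converges in $\|\cdot\|_s$ as $t\to0$. So every derivative of $\omega(t)$ has a limit in $C^\infty$, and the extension is smooth.
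\end{proof}

Applying the theorem to a basis of $H^3(P;\R)$ gives a basis of the $g_t$-harmonic 3-forms that extends smoothly, in $t$ and hence in $\delta$, to a basis of $\cK$. In the notation of \cite{Red11}, we have shown that
\[ \cH^3(P):=\lim_{t\to0}\Ker\Delta^3_{g_t}\]
exists and equals $\cK$, and that the adiabatic Hodge isomorphism
\[ \Pi_{\Ker\Delta_0}\colon H^3(P;\R)\longrightarrow\cH^3(P)\]
takes a class to its unique representative in $\cK$.

\section{The canonical 3-form of a string class}\label{sec:string}

\subsection{Background: Chern--Simons forms and characters}
Let $G$ now be any compact simply-connected Lie group; it is then semisimple. Let $i\colon G\to P$ be the inclusion of a fiber. A class $\lambda\in H^4(BG;\Z)$ determines an invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\fg$, the Chern--Weil form $\lambda(\Theta)=\langle\Omega\wedge\Omega\rangle$, and the Chern--Simons form
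\[ CS_\lambda(\Theta)=\langle\Theta\wedge\Omega\rangle-\tfrac16\langle\Theta\wedge[\Theta\wedge\Theta]\rangle\ \in\ A^{2,1}\oplus A^{0,3}.\]
By \cite{CS74}, these satisfy
\begin{equation}\label{eq:cs}
d\,CS_\lambda(\Theta)=\pi^*\lambda(\Theta),\qquad [i^*CS_\lambda(\Theta)]=\Omega\lambda\in H^3(G;\R).
\end{equation}
The $(0,3)$-component of $CS_\lambda(\Theta)$ is bi-invariant, hence harmonic, on each fiber. With Lemma \ref{lem:basic}(3), this gives
\begin{equation}\label{eq:cscoclosed}
d_\fg^*\,CS_\lambda(\Theta)=0.
\end{equation}

The Cheeger--Simons character $\check\lambda(\Theta)\in\check H^4(M)$ is a homomorphism from smooth 3-cycles in $M$ to $\R/\Z$. For 4-chains $c$ in $M$ and 3-cycles $y$ in $P$, it satisfies \cite[\S2]{CS85}
\begin{equation}\label{eq:character}
\check\lambda(\Theta)(\partial c)=\int_c\lambda(\Theta),\qquad
\check\lambda(\Theta)(\pi_*y)=\int_yCS_\lambda(\Theta)\pmod{\Z}.
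\end{equation}
For $H\in\Omega^3(M)$, we write $\check H$ for the character $z\mapsto\int_zH \bmod \Z$.

\subsection{Identification of the limit}

\begin{thm}[Redden]\label{thm:canonical}
Let $G$ be compact and simply-connected, and let $\cS\in H^3(P;\Z)$ satisfy $i^*\cS=\Omega\lambda$. The $g_t$-harmonic representative of $\cS$ extends smoothly to $t=0$, where its value is
\[ \Pi_{\Ker\Delta_0}\cS=CS_\lambda(\Theta)-\pi^*H_{\cS,g,\Theta}\]
for a form $H_{\cS,g,\Theta}\in\Omega^3(M)$. This form is the only coclosed $H\in\Omega^3(M)$ for which $CS_\lambda(\Theta)-\pi^*H$ is a de Rham representative of $\cS$. In particular, it does not depend on $g_G$.
\end{thm}
\begin{proof}
Theorem \ref{thm:limit} gives the smooth extension, with value $\omega_0\in\cK$. Put $v=CS_\lambda(\Theta)-\omega_0$. By \eqref{eq:cscoclosed}, $d_\fg^*$ kills every component of $v$. By \eqref{eq:cs}, $v$ is exact on each fiber and $dv$ has bidegree $(4,0)$.

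On each fiber $v^{0,3}$ is both exact and coclosed, so $v^{0,3}=0$. The $(1,3)$-component of $dv$ now gives $d_\fg v^{1,2}=0$. Hence $\Box v^{1,2}=0$, and so $v^{1,2}=0$. The $(2,2)$-component then gives $d_\fg v^{2,1}=0$, and $v^{2,1}=0$ in the same way. Thus $v=\pi^*H$ for some $H\in\Omega^3(M)$, and $H=-\omega_0^{3,0}$ is coclosed.

Conversely, if $H$ is coclosed and $CS_\lambda(\Theta)-\pi^*H$ represents $\cS$, then this form lies in $\cK$ by \eqref{eq:cscoclosed}. It therefore equals $\omega_0$.
\end{proof}

\begin{rem}
The proof applies equally to real classes $\cS$ and $\lambda$. If $G$ is simple and $\lambda\neq0$, every class in $H^3(P;\R)$ restricts to a real multiple of $\Omega\lambda$, and so
\[ \cH^3(P)=\{a\,CS_\lambda(\Theta)-\pi^*H \mid a\in\R,\ dH=a\,\lambda(\Theta),\ d^*H=0\}.\]
This recovers the description from \cite{Red12} that is the input to the proof in \cite{Red11}.
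\end{rem}

\subsection{Relation to the differential character}

\begin{prop}\label{prop:properties}
The form $H=H_{\cS,g,\Theta}$ has the following properties.
\begin{enumerate}
\item $d^*H=0$ and $dH=\lambda(\Theta)$.
\item $\check H=\check\lambda(\Theta)$, and the integrals of $H$ over 3-cycles do not depend on $g$.
\item If $\phi\in H^3(M;\Z)$ has harmonic representative $h$, then $H_{\cS+\pi^*\phi,g,\Theta}=H-h$.
\end{enumerate}
\end{prop}
\begin{proof}
We know that $H$ is coclosed. The rest of (1) follows from \eqref{eq:cs}, because $CS_\lambda(\Theta)-\pi^*H$ is closed.

For (2), a simply-connected Lie group is 2-connected, so $P$ has a section over the 3-skeleton of $M$. Hence $\pi_*\colon H_3(P;\Z)\to H_3(M;\Z)$ is onto, and any smooth 3-cycle in $M$ can be written $z=\pi_*y+\partial c$ with $y$ a cycle in $P$. Then
\[ \int_zH=\int_yCS_\lambda(\Theta)-\cS(y)+\int_c\lambda(\Theta).\]
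The right side does not involve $g$. Since $\cS(y)$ is an integer, it equals $\check\lambda(\Theta)(z)$ mod $\Z$ by \eqref{eq:character}.

For (3), the form $H-h$ is coclosed and $CS_\lambda(\Theta)-\pi^*(H-h)$ represents $\cS+\pi^*\phi$. Now use the uniqueness in Theorem \ref{thm:canonical}.
\end{proof}

\begin{rem}
Part (3) is the equivariance under $H^3(M;\Z)$. It is printed with $+h$ in \cite[Proposition 3.12]{Red11}, but the convention $CS_\lambda(\Theta)-\pi^*H$ forces the sign given here.
\end{rem}

A string class on a $Spin(k)$-bundle is a class $\cS$ as above for $\lambda=\phalf$. We therefore have the following special case.

\begin{thm}[Redden]\label{thm:string}
Let $\cS$ be a string class on a principal $Spin(k)$-bundle, $k\geq3$, with connection $\Theta$ over $(M,g)$. Its harmonic representative extends smoothly to the adiabatic limit, with value
\[ CS_{\phalf}(\Theta)-\pi^*H_{\cS,g,\Theta}.\]
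The form $H_{\cS,g,\Theta}$ is coclosed, induces the character $\check{\phalf}(\Theta)$, and is $H^3(M;\Z)$-equivariant in the sense of Proposition \ref{prop:properties}(3).
\end{thm}

\begin{rem}
For $k=4$, the canonical 3-form is defined in \cite{Red11} by first passing to the associated $Spin(5)$-bundle $P'$, with its induced connection $\Theta'$ and string class $\cS'$. This gives the same form. Indeed, the inclusion $P\to P'$ pulls back $\cS'$ to $\cS$ and $CS_{\phalf}(\Theta')$ to $CS_{\phalf}(\Theta)$, so $H_{\cS',g,\Theta'}=H_{\cS,g,\Theta}$ by the uniqueness in Theorem \ref{thm:canonical}.
\end{rem}

\end{document}
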